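\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pev}{\mathcal{P}_{\mathrm{ev}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smoothness of the connective constant]{Self-avoiding walks with local weights:\\ smoothness of the connective constant}
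\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nearest-neighbour self-avoiding walk on $\Z^d$, $d\geq5$, with weights on local patterns, such as a bending energy or direction-dependent step weights. We prove that near the uniform model the connective constant is a $C^\infty$ function of the weights, provided they are invariant under $x\mapsto-x$.

The same holds near any such weights satisfying the bubble condition, and the asymptotic formula for the partition function can be differentiated any number of times. The proof expands intersection probabilities of long walks, to arbitrary accuracy, in terms of those of shorter walks. Each use of the expansion reduces, by a fixed factor, the power of the length that a derivative costs.
\end{abstract}

\maketitle

\section{Introduction}

The self-avoiding walk is the standard lattice model of a linear polymer, see \cite{MS93}. Stiffness of the chain and anisotropy of the medium are described by giving an energy to each short pattern of steps.

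Let $\cU=\{\pm e_1,\ldots,\pm e_d\}$ and fix an integer $r\geq1$. A \emph{potential} is a function $\theta\colon\cU^r\to\R$. We write $\cP$ for the space of potentials, with the maximum norm $|\theta|$. For a walk $\omega$ with steps $u_1,\ldots,u_n$ let
$$H_\theta(\omega)=\sum_{i=1}^{n-r+1}\theta(u_i,\ldots,u_{i+r-1}).$$
If $\cS_n$ is the set of $n$-step self-avoiding walks from the origin, the partition function and the free energy are
$$c_n(\theta)=\sum_{\omega\in\cS_n}e^{H_\theta(\omega)},\qquad f(\theta)=\lim_{n\to\infty}\frac1n\log c_n(\theta).$$
The number $e^{f(\theta)}$ is the \emph{connective constant}. We denote by $\PP_n$ the probability measure $e^{H_\theta}/c_n(\theta)$ on $\cS_n$, and by $\E_n$ its expectation. A potential is \emph{even} if $\theta(-u_1,\ldots,-u_r)=\theta(u_1,\ldots,u_r)$. The subspace $\Pev$ of even potentials contains the model with one weight for each coordinate axis and, for $r\geq2$, the model with a weight for each turn.

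The function $f$ is convex and $1$-Lipschitz in every dimension. Its singularities are the phase transitions of the model, and its derivatives describe the statistics of patterns in a long walk. Earlier work related to its regularity falls into three groups.
\begin{enumerate}[(a)]
\item Anisotropic weights were studied in \cite{BCKM00}. Continuity of the connective constant in edge weights was proved in great generality in \cite{GL20}. For bounds see \cite{He25}, and for an integrable family in the plane see \cite{Gl15}.

\item For $\theta=0$ and $d\geq5$, Hara and Slade \cite{HS92} used the lace expansion of \cite{BS85} to show that $c_ne^{-nf}$ converges. In the same setting Markering \cite{Ma24} sharpened Kesten's pattern theorem \cite{Ke63} to a law of large numbers. Exponential concentration of pattern frequencies, which amounts to the existence of \emph{one} derivative of $f$ at $0$, is recorded in \cite{Ma24} as a conjecture from \cite[Section 7.5]{MS93}.

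\item Ballistic walks have a renewal structure with exponential tails. It gives precise control of perturbations and of pattern statistics, see \cite{IV08}.
\end{enumerate}

For walks without drift the structure in (c) is not available. The $n$-th coefficient of the lace expansion is expected to be of order $n^{-d/2}$ at the critical point, and each derivative in $\theta$ brings a factor $n$ into its bound. Termwise estimates can therefore give only finitely many derivatives. We show that nevertheless all derivatives exist in the even directions.

\begin{theorem}\label{main}
Let $d\geq5$ and $r\geq1$. There is $\delta>0$ such that the restriction of $f$ to $\{\theta\in\Pev:|\theta|<\delta\}$ is $C^\infty$.
\end{theorem}

Thus a small stiffness or anisotropy causes no phase transition of finite order. We do not prove analyticity, and we make no smoothness claim in the other directions of $\cP$, which can make the walk ballistic \cite{BCKM00}.

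\subsection{Strategy of the proof}

Put $\Lambda_n=c_{2n}/c_n^2$. Telescoping gives
\begin{equation}\label{telescope}
nf-\log c_n=\sum_{i\geq0}2^{-i-1}\log\Lambda_{2^in}.
\end{equation}
For $\theta=0$, the number $\Lambda_n$ is the probability that two independent walks can be concatenated. The obvious bound on its $j$-th derivative in $\theta$ is $n^j$, and we improve this to $n^\eps$.

We do so for a whole class of intersection probabilities at once. Assume that in this class each derivative costs a factor $n^\kappa$. We cut walks of length $N$ into blocks of length $n\approx N^{1-\eta}$, for a small fixed $\eta$. Up to an error which is any prescribed negative power of $N$, only boundedly many blocks have to be looked at. The remaining ones enter through powers of the characteristic function of the displacement of a block. For even potentials this function is real, and its distance from $1$ has nearly the same size for all $\theta$. As a result its powers are as regular as the function itself. So at length $N$ a derivative costs only $N^{(1-\eta)\kappa}$, and by iteration $\kappa$ becomes arbitrarily small.

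This argument needs estimates that are uniform in $\theta$, in a model with no small parameter. We derive them from the bubble condition at a single potential. Two typical walks can be joined by a path of bounded length, which leads to a Doeblin type contraction for suitable transfer operators.

Some of these ideas have precedents. Block decompositions were used for the regularity of one-dimensional spin systems in \cite{CO81}. Qualitative decorrelation along a self-avoiding walk was obtained by coupling in \cite{Ma24}. Mean-field bounds without the lace expansion, in the presence of a small parameter, are proved in \cite{DP25,DMPS26}.

\subsection{Smooth asymptotics under the bubble condition}

The critical two-point function is
$$G_\theta(x)=\sum_{n\geq0}\ \sum_{\omega\in\cS_n,\ \omega(n)=x}e^{H_\theta(\omega)-nf(\theta)}.$$
Let $\mathcal R$ be the set of potentials satisfying the \emph{bubble condition} $\sum_xG_\theta(x)^2<\infty$. The only result on self-avoiding walks that we take from the literature is
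\begin{equation}\label{HS}
0\in\mathcal R\quad\text{for every }d\geq5.
\end{equation}
This is due to Hara and Slade \cite{HS92}. It also follows from Hara's theorem \cite{Ha08} that $G_0(x)$ is asymptotic to a multiple of $|x|^{2-d}$ for $d\geq5$. Theorem \ref{main} is then contained in the following statement.

\begin{theorem}\label{general}
Let $d\geq5$ and $r\geq1$. The set $\mathcal R$ is open in $\cP$, and $f$ is $C^\infty$ on $\mathcal R\cap\Pev$. Moreover, there is $b\in C^\infty(\mathcal R\cap\Pev)$ such that for every compact $\Theta\subset\mathcal R\cap\Pev$ and every $j\geq0$,
$$\big\|\log c_n-nf-b\big\|_{C^j(\Theta)}\leq Cn^{-1/100},\qquad n\geq1.$$
Derivatives are taken along $\Pev$, and $C$ depends only on $d,r,j,\Theta$.
\end{theorem}

We have not tried to optimise the exponent $1/100$. The theorem determines the cumulants of all orders of even pattern counts.

\begin{corollary}\label{cumulants}
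Let $d\geq5$ and $\theta\in\mathcal R\cap\Pev$, for instance $\theta=0$. For every $\phi\in\Pev$ and $j\geq1$, the $j$-th cumulant of $H_\phi$ under $\PP_n$ equals
$$n\,\partial_\phi^jf(\theta)+\partial^j_\phi b(\theta)+O(n^{-1/100}).$$
The expected frequency of every $r$-step pattern converges, and the limit is a $C^\infty$ function of $\theta\in\mathcal R\cap\Pev$.
\end{corollary}

\subsection{Organization of the paper}

Section 2 fixes the notation and gives the first consequences of the bubble condition. In Section 3 we study the transfer operators. Section 4 shows that $\mathcal R$ is open and contains the uniform estimates at the critical point. The expansion along a chain of blocks is in Section 5, and the improvement of derivative bounds is in Section 6. The main results are deduced in Section 7. Two elementary lemmas are left to the appendix.

\section{Notation and preliminaries}

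Throughout, $d\geq5$ and $r$ are fixed. We identify a walk with its sequence of steps. Its length is $|\omega|$, its total displacement is $\Delta\omega$, and $\alpha\beta$ is the concatenation of $\alpha$ and $\beta$. The letters $C,c$ denote positive constants that may vary between occurrences.

Let $\Gamma=2\pi\Z^d+\{0,(\pi,\ldots,\pi)\}$, and let $|k|_*$ be the Euclidean distance from $k\in\R^d$ to $\Gamma$. The set $\Gamma$ consists of those $k$ for which $e^{\ii k\cdot u}$ is the same for all $u\in\cU$. Its points are at least $2\pi$ apart, so
\begin{equation}\label{multiple}
0<|k|_*\leq\varrho\leq1,\quad j=\lceil\varrho/|k|_*\rceil\quad\Longrightarrow\quad|jk|_*\geq\varrho.
\end{equation}
Since $1-\cos jx\leq j^2(1-\cos x)$, every characteristic function $p$ satisfies
\begin{equation}\label{doubling}
1-|p(jk)|^2\leq j^2\big(1-|p(k)|^2\big),\qquad j=1,2,\ldots
\end{equation}
Integrals in $k$ are averages over $[-\pi,\pi]^d$.

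\subsection{Weights}

Fix $M$, and let $|\theta|\leq M$ and $1/M\leq z\leq M$. We set $\nu(\omega)=z^{|\omega|}e^{H_\theta(\omega)}$ if $\omega$ is self-avoiding, and $\nu(\omega)=0$ otherwise. With $K=e^{rM}$, any self-avoiding $\alpha,\beta$ satisfy
\begin{equation}\label{junction}
T(\alpha,\beta):=\frac{\nu(\alpha\beta)}{\nu(\alpha)\nu(\beta)}\in\{0\}\cup[K^{-1},K].
\end{equation}
In particular $Kc_n$ is submultiplicative. Hence $f$ exists and $Kc_n\geq e^{nf}$. We write
$$\nu_n(x)=\sum_{\omega\in\cS_n,\ \Delta\omega=x}\nu(\omega),\qquad a_n=\sum_x\nu_n(x),\qquad G^j=\sum_{n\geq j}\nu_n,\qquad G=G^0.$$
Note that $G(x)=G^j(x)$ when $|x|_1\geq j$.

\subsection{A finite form of the bubble condition}

Let $\tau$ be a positive nonincreasing sequence tending to $0$, and let $0\leq N_*\leq\infty$. Until the end of Section 3 we assume
\begin{equation}\label{H}
z\leq e^{-f(\theta)},\qquad\|G^j\|_2\leq\tau(j)\quad\text{for }0\leq j\leq N_*.
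\end{equation}
Constants may depend on $d,r,M,\tau$ and on the parameters of the statement at hand. They never depend on $N_*$, $z$, $\theta$, or on the length $R$ introduced below. We say that a statement holds \emph{for large $R$} if there is such a constant $R_0$ for which it holds whenever $R\geq R_0$ and $N_*\geq R_0$.

The next lemma combines the differential inequality of \cite{BFF84} (see also \cite{Sl06}) with a use of submultiplicativity as in \cite{Hu19}.

\begin{lemma}\label{mass}
There is a constant $A$ such that $a_n\leq A$ for all $n$.
\end{lemma}

\begin{proof}
For $0<t<1$ the sum $\chi(t)=\sum_na_nt^n$ is finite. Let $\alpha$ end at the origin and $\beta$ start there. Cut both at the last point of $\beta$ lying on $\alpha$, so that $\alpha=\alpha_1\alpha_2$ and $\beta=\beta_1\beta_2$. Then $\alpha_1\beta_2$ is self-avoiding and $\Delta\alpha_2=-\Delta\beta_1$. By \eqref{junction},
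$$\chi(t)^2\leq K^3\sum_xG(x)G(-x)\sum_n(n+1)a_nt^n\leq K^3\tau(0)^2\,(t\chi)'(t).$$
Thus $-(1/(t\chi))'\geq c$, and integration from $t$ to $1$ gives $t\chi(t)\leq C/(1-t)$. It follows that $\sum_{j\leq n}a_j\leq C_1(n+1)$. More than half of the indices $0\leq j\leq n$ therefore have $a_j\leq3C_1$. For some $j$ this holds for both $j$ and $n-j$, and then $a_n\leq Ka_ja_{n-j}\leq9KC_1^2$.
\end{proof}

Cutting a walk at time $i$, we obtain
\begin{equation}\label{hit}
\nu\big(\{\omega\in\cS_n:\ \omega(i)=x\text{ for some }i\geq j\}\big)\leq KA\,G^j(x).
\end{equation}
The same holds with $\omega(n)-\omega(n-i)$ in place of $\omega(i)$. Intersections across a piece of length $R$ will be controlled by
$$\rho_R:=\big((G*\nu_R*G)(0)\big)^{1/2}.$$

\begin{lemma}\label{rho}
For every $\eps>0$ we have $\rho_R\leq\eps$ for large $R$.
\end{lemma}

\begin{proof}
Let $j\leq R_0\leq\min\{R,N_*\}$. We have $G*G\leq\tau(0)^2$ everywhere, and $G*G(x)\leq2\tau(0)\tau(j)$ for $|x|_1\geq2j$. Also $\nu_R\leq\|G^{R_0}\|_2\leq\tau(R_0)$. Hence
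$$\rho_R^2\leq2A\tau(0)\tau(j)+(4j+1)^d\tau(0)^2\tau(R_0).$$
Choose first $j$ and then $R_0$.
\end{proof}

\section{Transfer operators}

In this section we show that the qualitative assumption \eqref{H} implies a power law.

\begin{theorem}\label{power}
There are constants $N_0$ and $C$ such that, if \eqref{H} holds with $N_*\geq N_0$, then for all $n\geq1$
$$\sup_x\nu_n(x)\leq Cn^{-7/3},\qquad\|G^n\|_2\leq Cn^{-1/6},\qquad\rho_n\leq Cn^{-1/6}.$$
\end{theorem}

\subsection{An approximate semigroup}

Let $R\geq r$. For $n\geq R$ and $\alpha,\beta\in\cS_R$ define
$$Q_n(k)(\alpha,\beta)=\sum_{\gamma\in\cS_{n-R}}\frac{\nu(\alpha\gamma\beta)}{\nu(\alpha)\nu(\beta)}\,e^{\ii k\cdot\Delta(\gamma\beta)},\qquad Q_n=Q_n(0).$$
These kernels are bounded by $K^2A$. We view them as integral operators on $L^2(\cS_R,\nu)$, whose underlying measure has mass at most $A$. We use the Hilbert--Schmidt norm $\|\cdot\|$ and the bilinear pairing $\langle\cdot,\cdot\rangle$. For example, $\langle1,Q_n1\rangle=a_{n+R}$.

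\begin{lemma}\label{semigroup}
For $n,n'\geq R$, the Fourier coefficients of each entry of $Q_{n+n'}(k)$ are nonnegative and at most those of $Q_n(k)Q_{n'}(k)$. Moreover,
\begin{equation}\label{semi}
\|Q_{n+n'}(k)-Q_n(k)Q_{n'}(k)\|\leq C\rho_R.
\end{equation}
If $m\rho_R\leq c$, then the kernel of $Q_n(k)^m$ is bounded by $C$, and
$$\|Q_{mn}(k)-Q_n(k)^m\|\leq Cm\rho_R.$$
\end{lemma}

\begin{proof}
The product $Q_n(k)Q_{n'}(k)$ is a sum over walks $\alpha\gamma\zeta\gamma'\beta$, with $|\zeta|=R$, in which $\alpha\gamma\zeta$ and $\zeta\gamma'\beta$ are self-avoiding. As $R\geq r$, those in which $\alpha\gamma$ does not meet $\gamma'\beta$ give exactly $Q_{n+n'}(k)$. This proves the first claim. By \eqref{junction} and \eqref{hit}, the remaining walks give a kernel of $L^1(\nu\otimes\nu)$ norm at most $C\rho_R^2$. That kernel is bounded, so \eqref{semi} follows.

Omitting $k$, we have
$$Q_n^m-Q_{mn}=\sum_{i=1}^{m-1}\big(Q_{in}Q_n-Q_{(i+1)n}\big)Q_n^{m-i-1}.$$
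Hence $s=1+\max_{1\leq i\leq m}\|Q_n^i\|$ satisfies $s\leq C+Cm\rho_Rs$, and so $s\leq C$. This gives the last estimate. The pointwise bound follows from $Q_n^m(\alpha,\beta)=\langle Q_n(\alpha,\cdot),Q_n^{m-2}Q_n(\cdot,\beta)\rangle$.
\end{proof}

To measure how far $Q_n$ is from having rank one, we use its exterior square. This is the kernel on $\cS_R^2$ given by
\begin{equation}\label{wedge}
W_n\big((\alpha,\alpha'),(\beta,\beta')\big)=\tfrac12\big[Q_n(\alpha,\beta)Q_n(\alpha',\beta')-Q_n(\alpha,\beta')Q_n(\alpha',\beta)\big].
\end{equation}
Taking exterior squares is multiplicative, and Lipschitz on bounded sets. So the norm estimates of Lemma \ref{semigroup} hold for $W_n$ as well.

\subsection{Joining two walks}

Given $\ell\geq1$, we call a pair $(\alpha,\beta)\in\cS_R^2$ \emph{good} if for all $u,u'\in\cU$ there are $\gamma_1,\gamma_2\in\cS_\ell$ such that $\alpha\gamma_1\beta$ and $\alpha\gamma_2\beta$ are self-avoiding and $\Delta\gamma_1-\Delta\gamma_2=u-u'$. Otherwise the pair is \emph{bad}. The end of a walk may be trapped, so we weight pairs with
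\begin{align*}
h(\alpha)&=\nu(\{\gamma\in\cS_\ell:\alpha\gamma\text{ is self-avoiding}\}),\\
\tilde h(\beta)&=\nu(\{\gamma\in\cS_\ell:\gamma\beta\text{ is self-avoiding}\}).
\end{align*}
The proof below uses, as in \cite{CD83}, that a directed walk in four dimensions has a square summable Green function.

\begin{lemma}\label{join}
For every $\delta>0$ there is $\ell$ such that, for large $R$,
$$\sum_{(\alpha,\beta)\ \mathrm{bad}}h(\alpha)\tilde h(\beta)\nu(\alpha)\nu(\beta)\leq\delta.$$
\end{lemma}

\begin{proof}
It is enough to treat the pairs that fail for one given choice of $u,u'$. The sum over these is the $\nu^{\otimes4}$-mass of the quadruples $(\alpha,\gamma,\gamma',\beta)$, with $\gamma,\gamma'\in\cS_\ell$, such that $\alpha\gamma$ and $\gamma'\beta$ are self-avoiding and $(\alpha,\beta)$ fails.

Let $\Psi(x)$ be the maximum of the linear forms $-x_1,\ldots,-x_d$ and $x_1+\cdots+x_d$. For an integer $L\geq1$, the set $\{x\in\Z^d:\Psi(x)<L\}$ has a finite cardinality $\ell_0$. We take $\ell$ much larger than $\ell_0$ and $L$.

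Let $\sigma$ be the shortest initial part of $\gamma$ with $\Psi(\Delta\sigma)=L$, and let $\sigma'$ be the shortest final part of $\gamma'$ with $\Psi(\Delta\sigma')=L$. Both have length at most $\ell_0$. Among our forms choose $\psi,\psi'$ with $\psi(\Delta\sigma)=\psi'(\Delta\sigma')=L$. Then $\psi$ has a strict maximum along $\sigma$ at its last point, and $\psi'$ has a strict minimum along $\sigma'$ at its first point.

There is a set $\mathcal E\subset\cU$ of four orthogonal vectors on which $\psi,\psi'\geq0$. Indeed, if neither form is the sum of the coordinates, take $-e_1,\ldots,-e_4$. Otherwise take four of $e_1,\ldots,e_5$, leaving out $e_i$ if one of the forms is $-x_i$. Choose $e\in\mathcal E$ orthogonal to $u$ and $u'$.

Let $\xi$ be a random walk of length $\ell-|\sigma|-|\sigma'|$. Its three middle steps are $e,u,e$, and its other steps are independent and uniform in $\mathcal E$. It is self-avoiding, since its two outer parts are directed and the coordinate in direction $e$ separates them from each other and from the step $u$. Over any $j$ consecutive steps of $\xi$, the form $\sum_{v\in\mathcal E}v\cdot x$ increases by an amount in $[j-2,j]$.

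Consider the walk $\alpha\sigma\xi\sigma'\beta$, placed so that $\alpha$ ends at the origin. The part $\sigma\xi$ is self-avoiding, because $\psi\geq L$ on $\xi$ before the middle steps, while the rest of $\xi$ is far from $\sigma$. For the same reason $\xi\sigma'$ is self-avoiding. If $\alpha\gamma$ and $\gamma'\beta$ are self-avoiding, the whole walk is therefore self-avoiding unless
\begin{center}
(i) $\xi$ meets $\alpha$,\qquad (ii) $\xi$ meets $\beta$,\qquad or (iii) $\alpha\sigma$ meets $\sigma'\beta$.
\end{center}
We fix $\gamma,\gamma'$ and estimate these events, averaging over $\xi$ and summing over all $\alpha,\beta$ with weights $\nu$.

Let $g(x)$ be the probability that $\xi$ visits $x$. It vanishes for $|x|_1<L$. There are at most three times at which a visit to $x$ is possible, and the position at time $j$ has point probabilities at most $C(1+j)^{-3/2}$. Thus $\|g\|_2\leq C$. By \eqref{hit}, event (i) has mass at most $C\sum_xg(x)G(-x)\leq C\tau(L)$. Event (ii) is symmetric.

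For (iii) we also fix $\xi$. The point $y=\Delta(\sigma\xi\sigma')$ satisfies $|y|_1\geq\ell/2$, so the mass is at most
$$C\sum_x\big(G(-x)+\one_{\{|x|_1\leq\ell_0\}}\big)\big(G(x-y)+\one_{\{|x-y|_1\leq\ell_0\}}\big)\leq C_L\,\tau(\lfloor\ell/4\rfloor).$$

Repeat the construction with $u'$ in place of $u$ and with the same random steps. The two displacements differ by $u-u'$. For a quadruple that we are counting, at least one of the two constructions must fail, whatever the random steps are. The total mass is thus at most $C\tau(L)+C_L\tau(\lfloor\ell/4\rfloor)$. Choose first $L$ and then $\ell$.
\end{proof}

\begin{corollary}\label{start}
Let $\delta_0>0$. For large $R$ there is $n_0\in[R,CR]$ such that $\|W_{n_0}\|\leq\delta_0$, and $\|Q_{n_0}(k)\|\leq\delta_0$ whenever $|k|_*\geq1$.
\end{corollary}

\begin{proof}
Take $\delta<1$, the corresponding $\ell$ from Lemma \ref{join}, and $n=R+\ell$. We have $Q_n(\alpha,\beta)\leq K^2\min\{h(\alpha),\tilde h(\beta)\}$. By Cauchy--Schwarz, the integral of $Q_n$ over bad pairs is at most $C\sqrt\delta$.

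Each nonzero term in the definition of $Q_n$ is at least $c_\ell>0$. If $|k|_*\geq1$, then $|e^{\ii k\cdot(u-u')}-1|\geq c$ for some $u,u'\in\cU$. Hence $|Q_n(k)|\leq(1-s)Q_n$ on good pairs, with $s=s(\ell)>0$.

Let $P$ be the kernel \eqref{wedge} with a plus sign. If the four pairs occurring there are good, then $|W_n|\leq(1-s)P$, after decreasing $s$. The integral of $P$ over the other quadruples is at most $C\sqrt\delta$. Here we use the previous bound together with $Q_n(\alpha,\beta)Q_n(\alpha',\beta')\leq K^4h(\alpha)\tilde h(\beta')$.

By Lemmas \ref{contraction} and \ref{semigroup}, if $m\rho_R\leq c$, then
$$\|W_{mn}\|+\|Q_{mn}(k)\|\leq C\big(e^{-sm/2}+\sqrt\delta\big)^{1/2}+Cm\rho_R,$$
with $C$ independent of $\delta,\ell,m$. We choose $\delta$, then $m$, then use Lemma \ref{rho}, and set $n_0=mn$.
\end{proof}

\subsection{Decay estimates}

We now pass from frequencies of order one to all frequencies.

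\begin{proposition}\label{fourier}
Let $\eps>0$. There are integers $J\geq2$ and $2\leq m\leq J^{2+\eps}$ with the following property. For large $R$ there is $n_0\in[R,CR]$ such that the lengths $n_i=m^in_0$ satisfy
$$\|Q_{n_i}(k)\|\leq\tfrac12\quad\text{for }|k|_*\geq J^{-i},\qquad\int\|Q_{n_i}(k)\|^2dk\leq CJ^{-di}.$$
\end{proposition}

\begin{proof}
We prove the first bound by induction, with a small constant $\delta_0\leq\frac12$ in place of $\frac12$. The case $i=0$ is Corollary \ref{start}.

Let $n=n_i$ and $|k|_*\geq J^{-i-1}$. By \eqref{multiple} there is $1\leq j\leq J$ with $|jk|_*\geq J^{-i}$. Let $\mathcal B$ be the set of pairs on which $|Q_n(jk)|>\frac12Q_n$. The integral of $Q_n$ over $\mathcal B$ is at most $2A\delta_0$. Outside $\mathcal B$, inequality \eqref{doubling} gives
$$|Q_n(k)|\leq\Big(1-\frac1{3J^2}\Big)Q_n.$$
We apply Lemma \ref{contraction}, whose hypothesis on powers holds for large $R$ by Lemmas \ref{rho} and \ref{semigroup}. It allows us to choose $\delta_0$ and an integer $C_3$, both independent of $J$, so that $\|Q_n(k)^{C_3J^2}\|\leq\frac12$. With $m=1+C_3J^2\lceil d\log_2J\rceil$ we get
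\begin{equation}\label{gain}
\|Q_n(k)^{m}\|\leq J^{-d}\|Q_n(k)\|\qquad\text{for }|k|_*\geq J^{-i-1}.
\end{equation}
Consequently $\|Q_{mn}(k)\|\leq CJ^{-d}+Cm\rho_R$. Fix $J$ so large that $m\leq J^{2+\eps}$ and $CJ^{-d}\leq\delta_0/2$. For large $R$, independently of $i$, the induction closes.

Let $I_i$ be the integral in the statement. By Parseval's identity and the first claim of Lemma \ref{semigroup}, $I_{i+1}\leq\int\|Q_{n_i}(k)^m\|^2dk$. The integrand is bounded, so \eqref{gain} gives $I_{i+1}\leq CJ^{-d(i+1)}+J^{-2d}I_i$. The second bound follows.
\end{proof}

\begin{corollary}\label{decay}
Let $\eps>0$. For large $R$, all $n\geq R$ and all $k$,
$$\|W_n\|\leq Ce^{-cn/R}+C\rho_R,\qquad\|Q_n(k)\|\leq C\exp\big(-cn|k|_*^{2+\eps}/R\big)+C\rho_R.$$
\end{corollary}

\begin{proof}
For $k\notin\Gamma$, Proposition \ref{fourier} provides $R\leq n'\leq CR|k|_*^{-2-\eps}$ with $\|Q_{n'}(k)\|\leq\frac12$. By \eqref{semi}, $\|Q_{n+n'}(k)\|\leq\frac12\|Q_n(k)\|+C\rho_R$, and we iterate. For $W_n$ we argue in the same way, starting from Corollary \ref{start}.
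\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Use Proposition \ref{fourier} with $\eps=1/7$ and one fixed large $R$. By Lemma \ref{semigroup} and Fourier inversion,
$$\sup_x\nu_{R+2n_i}(x)\leq C\int\|Q_{n_i}(k)\|^2dk\leq CJ^{-5i}\leq Cn_i^{-7/3}.$$
Since $\sup\nu_n\leq KA\sup\nu_{n'}$ for $n\geq n'$, the first bound holds for all $n$. Then
$$\|G^n\|_2^2\leq C\sum_{i,j\geq n}\max\{i,j\}^{-7/3},\qquad\rho_n^2\leq C\sum_{i,j\geq0}\max\{i,j,n\}^{-7/3},$$
and both sums are at most $Cn^{-1/3}$.
\end{proof}

\section{Estimates at the critical point}

\subsection{Stability of the bubble condition}

We use a continuity argument in $z$, of the kind familiar from the lace expansion \cite{Sl06}.

\begin{proposition}\label{open}
Every $\theta_0\in\mathcal R$ has a neighbourhood $\mathcal V\subset\cP$ such that
$$\|G^j\|_2\leq C(1+j)^{-1/6}\qquad\text{for all }j\geq0,\ \theta\in\mathcal V,\ z=e^{-f(\theta)}.$$
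In particular $\mathcal R$ is open.
\end{proposition}

\begin{proof}
Let $z_0=e^{-f(\theta_0)}$, and let $\tau_0(j)>0$ be the value of $\|G^j\|_2$ at $(z_0,\theta_0)$. We consider $|\theta-\theta_0|<\log2$ and $z_0/2\leq z\leq e^{-f(\theta)}$, and fix $M$ accordingly. Take $\tau=3\tau_0$, and let $N_*=N_0$ and $C$ be given by Theorem \ref{power}. Choose $N_1>N_0$ with $CN_1^{-1/6}\leq\tau_0(N_0)/2$.

By continuity of $f$, for $\theta$ close to $\theta_0$ the finite sums $G^j-G^{N_1}$, $j\leq N_0$, have norm at most $2\tau_0(j)$ for all our $z$. For such $\theta$, Theorem \ref{power} shows that \eqref{H} implies
$$\|G^j\|_2\leq\tfrac52\tau_0(j),\qquad j\leq N_0.$$
Condition \eqref{H} holds at $z=z_0/2$, where all weights are at most those at $(z_0,\theta_0)$. The norms are continuous in $z<e^{-f(\theta)}$, so \eqref{H} holds on $[z_0/2,e^{-f(\theta)})$. By monotone convergence it holds at $z=e^{-f(\theta)}$. Now apply Theorem \ref{power} once more.
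\end{proof}

From now on $\theta\in\mathcal V$ and $z=e^{-f(\theta)}$, and all estimates are uniform in $\theta$. We have $1/K\leq a_n\leq A$. Condition \eqref{H} holds with $\tau(j)=C(1+j)^{-1/6}$ and $N_*=\infty$, so the results of Section 3 are available for every $\eps$.

\subsection{Decoupling}

In this subsection $n$ is large and $R=\lceil n^{1/10}\rceil$, so that $\rho_R\leq Cn^{-1/60}$. We write
$$b_n=\log a_n=\log c_n-nf,\qquad p_n(k)=\E_ne^{\ii k\cdot\Delta\omega}.$$

\begin{proposition}\label{amplitude}
The limit $b=\lim b_n$ exists, and $|b_n-b|\leq Cn^{-1/60}$.
\end{proposition}

\begin{proof}
For $s,t\geq R$ put $\varphi=Q_s^*1$, $\psi=Q_t1$ and $Q=Q_{n-R}$. Then
$$\langle\varphi,Q\psi\rangle\langle1,Q1\rangle-\langle\varphi,Q1\rangle\langle1,Q\psi\rangle=2\langle\varphi\otimes1,W_{n-R}(\psi\otimes1)\rangle.$$
By \eqref{semi} and Corollary \ref{decay}, $|a_{n+s+t}a_n-a_{n+s}a_{n+t}|\leq Cn^{-1/60}$. Therefore
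$$\big|(b_{n+s+t}-b_{n+t})-(b_{n+s}-b_n)\big|\leq Cn^{-1/60}.$$
Average over $t=s,2s,\ldots,js$ and let $j\to\infty$. The first bracket telescopes, and its average tends to $0$ because the sequence $(b_i)$ is bounded. Hence $|b_{n+s}-b_n|\leq Cn^{-1/60}$ for all $s\geq R$, which proves the claim.
\end{proof}

The next result says that the two ends of a walk and its displacement are almost independent.

\begin{proposition}\label{decouple}
Let $\varphi$ be a function of the first $R$ steps and $\psi$ a function of the last $R$ steps, with $|\varphi|,|\psi|\leq1$. Then for all $k$,
$$\big|\E_n[\varphi\psi e^{\ii k\cdot\Delta\omega}]-p_n(k)\,\E_n\varphi\,\E_n\psi\big|\leq Cn^{-1/60}.$$
\end{proposition}

\begin{proof}
Shifting $k$ by an element of $\Gamma$ multiplies both terms by the same sign, so we assume $|k|=|k|_*$. We have
\begin{equation}\label{X}
X_k(\varphi,\psi):=\E_n[\varphi\psi e^{\ii k\cdot\Delta\omega}]=a_n^{-1}\big\langle\varphi e^{\ii k\cdot\Delta},Q_{n-R}(k)\psi\big\rangle.
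\end{equation}
If $|k|\geq n^{-1/4}$, both $X_k(\varphi,\psi)$ and $p_n(k)=X_k(1,1)$ are $O(n^{-1/60})$, by Corollary \ref{decay} with $\eps=1$.

Let $|k|<n^{-1/4}$ and $n'=\lceil n^{1/5}\rceil$. If $s_1\geq s_2\geq\ldots$ are the singular values of $Q_{n'}$, then $s_1\geq a_{n'+R}/a_R\geq c$ and
$$s_1^2\sum_{j\geq2}s_j^2\leq\sum_{i<j}s_i^2s_j^2=\|W_{n'}\|^2\leq Cn^{-1/30}.$$
So $Q_{n'}$ is within $Cn^{-1/60}$ of an operator $\Pi$ of rank one. So is $Q_{n'}(k)$, since $n'|k|\leq Cn^{-1/20}$. By \eqref{semi},
$$Q_{n-R}(k)=\Pi\,Q_{n-R-2n'}(k)\,\Pi+O(n^{-1/60}),$$
and the main term is a scalar multiple of $\Pi$. On $\cS_R$ we have $e^{\ii k\cdot\Delta}=1+O(n^{-3/20})$. Thus
$$X_k(\varphi,\psi)=\lambda(k)\,l_1(\varphi)\,l_2(\psi)+O(n^{-1/60}),$$
where the three factors are bounded and $l_1,l_2$ do not depend on $k$. It follows that
$$X_k(\varphi,\psi)X_0(1,1)^2=X_k(1,1)X_0(\varphi,1)X_0(1,\psi)+O(n^{-1/60}).$$
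As $X_0(1,1)=1$, this is the claim.
\end{proof}

\section{Expansion along a chain of blocks}

Let $n$ be large. The mean of $T$ under $\PP_n\otimes\PP_n$ is $\Lambda_n=a_{2n}/a_n^2$, which lies between two positive constants. We put $t=T/\Lambda_n$.

Suppose $L=(m-1)n+n'$ with $n\leq n'<2n$. Cut a walk of length $L$ into $m$ blocks, the last of length $n'$ and the others of length $n$. Since $n\geq r$,
\begin{equation}\label{blocks}
\PP_L(\omega_1\cdots\omega_m)=\frac{\one_{\mathcal D}}{Y_L}\prod_{i<m}t(\omega_i,\omega_{i+1})\prod_{i\leq m}\PP_{|\omega_i|}(\omega_i),
\end{equation}
where $\mathcal D$ is the event that non-consecutive blocks are disjoint. By Proposition \ref{amplitude}, the normalisation satisfies
\begin{equation}\label{YL}
Y_L=\frac{c_L}{c_{n'}}\Big(\frac{c_n}{c_{2n}}\Big)^{m-1}=1+O(mn^{-1/60})\qquad\text{for }m\leq n^{1/240}.
\end{equation}

Let $\bT(k)$ be the operator on $L^2(\PP_n)$ with kernel $t(\alpha,\beta)e^{\ii k\cdot\Delta\beta}$, and let
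$$\bN(k)=\bT(k)^3-p_n(k)\bT(k)^2.$$
For these operators $\|\cdot\|$ denotes the operator norm.

\begin{lemma}\label{nilpotent}
For all $k$ we have $\|\bN(k)\|\leq Cn^{-1/120}$. If $\theta$ is even, the restriction of $\bT(0)^2$ to functions that are odd under $\omega\mapsto-\omega$ has norm at most $Cn^{-1/120}$.
\end{lemma}

\begin{proof}
Let $R=\lceil n^{1/10}\rceil$, and let $t'(\alpha,\beta)$ be $t$ evaluated at the last $R$ steps of $\alpha$ and the first $R$ steps of $\beta$. By \eqref{hit}, the probability that $t\neq t'$ is at most $C\|G\|_2\|G^R\|_2\leq Cn^{-1/60}$. Hence the operator $\bT'(k)$ built from $t'$ is within $Cn^{-1/120}$ of $\bT(k)$.

Put $h_1(\alpha)=\E_nt'(\alpha,\cdot)$ and $h_2(\beta)=\E_nt'(\cdot,\beta)$. The function $h_2$ depends only on the first $R$ steps, and $\E_nh_2=1+O(n^{-1/60})$. Two applications of Proposition \ref{decouple} give, uniformly in $\alpha,\beta$,
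\begin{align*}
\bT'(k)^2(\alpha,\beta)&=p_n(k)\,h_1(\alpha)h_2(\beta)e^{\ii k\cdot\Delta\beta}+O(n^{-1/60}),\\
\bT'(k)^3(\alpha,\beta)&=p_n(k)^2\,(\E_nh_2)\,h_1(\alpha)h_2(\beta)e^{\ii k\cdot\Delta\beta}+O(n^{-1/60}).
\end{align*}
This proves the first claim. If $\theta$ is even, then $\PP_n$ and $h_2$ are invariant under $\omega\mapsto-\omega$, and the first line gives the second claim.
\end{proof}

Although $\bN$ is only slightly small, it lets us reduce long chains to short ones with any accuracy.

\begin{proposition}\label{expansion}
For $0\leq i\leq n^{1/240}$ we have $\|\bT(k)^i\|\leq C$. Moreover, for every integer $D\geq1$,
$$\Big\|\bT(k)^i-\sum_{l=0}^{\min\{i,3D\}}\lambda_{i,l}\,p_n(k)^{i-l}\,\bT(k)^l\Big\|\leq C_Dn^{-D/240},$$
where the integers $\lambda_{i,l}$ depend only on $i,l,D$ and satisfy $|\lambda_{i,l}|\leq C_Dn^D$.
\end{proposition}

\begin{proof}
We omit $k$. For $i\geq3$ we have $\bT^i=p_n\bT^{i-1}+\bN\bT^{i-3}$, and hence
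\begin{equation}\label{recursion}
\bT^i=p_n^{i-2}\bT^2+\sum_{l=0}^{i-3}p_n^{i-3-l}\,\bN\bT^l.
\end{equation}
Since $|p_n|\leq1$ and $i\|\bN\|\leq Cn^{-1/240}\leq\frac12$, the first claim follows by induction on $i$.

Now apply \eqref{recursion} $D$ times, each time to the factors $\bT^l$ with $l\geq3$. This writes $\bT^i$ as a sum of at most $(i+1)^D$ terms $p_n^{i-3j-l}\bN^j\bT^l$, in which either $j=D$, or $j<D$ and $l\leq2$. The terms with $j=D$ have total norm at most $C_Dn^{-D/240}$. In the others we expand $\bN^j$.
\end{proof}

The following two-sided bound relies on evenness.

\begin{proposition}\label{charfun}
Let $\theta\in\mathcal V$ be even and let $\eps>0$. Then $p_n$ is real. For $n$ large, $|k|=|k|_*$ and $s=\min\{1,n|k|^2\}$,
$$c_\eps n^{-\eps}s\leq1-|p_n(k)|\leq1-p_n(k)\leq C_\eps n^\eps s.$$
\end{proposition}

\begin{proof}
We may assume $\eps<1$. Use \eqref{X} and Corollary \ref{decay} with a large fixed $R$. They show that $|p_n(k)|\leq\frac12$ for $|k|_*\geq n^{-(1-\eps)/2}$ and $n$ large, since $(1-\eps)(2+\eps)<2$. The lower bound then follows from \eqref{multiple} and \eqref{doubling}.

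By evenness, $p_n(k)=\E_n\cos(k\cdot\Delta\omega)$. So for the upper bound it suffices to show that $V_n=\E_n|\Delta\omega|^2$ is at most $C_\eps n^{1+\eps}$. Let $m\leq n^{1/240}$ and $\bT=\bT(0)$. The functions $\varphi_i=(\bT^*)^{i-1}1$ and $\psi_j=\bT^{m-j}1$ are even. They are uniformly bounded, by Proposition \ref{expansion} and the boundedness of $t$. Dropping the indicator in \eqref{blocks} and expanding the square, we get
$$V_{mn}\leq C\sum_{1\leq i\leq j\leq m}\big|\E_n\big[\varphi_i\Delta\cdot\bT^{j-i}(\psi_j\Delta)\big]\big|.$$
The components of $\psi_j\Delta$ are odd, and $\bT$ preserves odd functions. By Lemma \ref{nilpotent}, each term is at most $C2^{-(j-i)}V_n$. Thus $V_{mn}\leq CmV_n$.

We also have $V_{n+n'}\leq C(V_n+V_{n'})$, by \eqref{junction}. Fix $m$ and let $U_i=\max_{n\leq m^i}V_n$. Division with remainder by $m^i$ gives $U_{i+1}\leq CmU_i$ for all large $i$, with $C$ independent of $m$. It remains to choose $m$ with $m^\eps\geq C$.
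\end{proof}

\section{Regularity estimates for intersection probabilities}

Now let $\theta_0$ be even, and let $\Theta\subset\mathcal V$ be a closed cube in $\Pev$ centred at $\theta_0$. We write $\|\cdot\|_j$ for the norm of $C^j(\Theta)$, and use the interpolation inequality
\begin{equation}\label{interp}
\|g\|_j\leq C_{j'}\|g\|_0^{1-j/j'}\|g\|_{j'}^{j/j'},\qquad0\leq j<j'.
\end{equation}

\subsection{Observables and tame families}

The \emph{label} of a walk consists of its displacement, its first $r$ steps and its last $r$ steps. For a self-avoiding walk $\omega$ from the origin, let $\omega^\circ$ be its set of points other than the origin. The \emph{contact type} of $\omega$ and $\omega'$ at shift $x$ records which of the sets $\{0\},\omega^\circ$ meet which of the sets $\{x\},x+(\omega')^\circ$.

\begin{definition}
An \emph{observable} of order $q$ at scale $n\geq r$ is a function
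$$Z(\theta)=\E_{L_1}\otimes\cdots\otimes\E_{L_q}\big[F\big],\qquad n\leq L_1,\ldots,L_q\leq2n.$$
Here $F$ is a function of the labels of the $q$ walks and, for each pair $a<a'$, of the contact type of the walks $a$ and $a'$ at a prescribed shift $x_{aa'}\in\Z^d$. It is defined for all values of these arguments, does not depend on $\theta$, and satisfies $|F|\leq1$.
\end{definition}

The shifts are arbitrary: they need not come from a placement of all $q$ walks in $\Z^d$. This freedom is needed when long chains are replaced by short ones.

\begin{definition}
Let $\kappa>0$. A family of smooth functions on $\Theta$, each attached to a scale $n$, is \emph{$\kappa$-tame} if there is $C_0$ such that its members satisfy
$$\|g\|_j\leq C_{j,\eps}\,n^{C_0+(\kappa+\eps)j}\qquad\text{for all }j\geq0,\ \eps>0.$$
\end{definition}

Tameness is preserved by averages, by sums of polynomially many terms, and by products of boundedly many factors. If a tame family is uniformly bounded, we may take $C_0=0$, by \eqref{interp} with $j'$ large. If its members lie between two positive constants, the chain rule then shows that $1/g$ and $\log g$ are tame too.

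Let $\mathrm S(\kappa)$ be the statement that, for each $q$, the observables of order $q$ form a $\kappa$-tame family. Derivatives of an observable are joint cumulants of $F$ and of variables $H_\phi$ of size $O(n)$. Hence
\begin{equation}\label{trivial}
\|Z\|_j\leq C_{j,q}n^j,
\end{equation}
and $\mathrm S(1)$ holds.

\begin{lemma}\label{tamepowers}
Assume $\mathrm S(\kappa)$. Then the functions $\Lambda_n^{-1}$, $\log\Lambda_n$, and $p_n(k)^l$ with $k\in\R^d$ and $0\leq l\leq n$, form a $\kappa$-tame family.
\end{lemma}

\begin{proof}
Once the labels of $\alpha,\beta$ are fixed, $T(\alpha,\beta)$ is a product of two factors. One is a function of the contact type at shift $\Delta\alpha$. The other is $e^{H_\theta(\alpha\beta)-H_\theta(\alpha)-H_\theta(\beta)}$, which is determined by the labels and bounded in every $C^j(\Theta)$. Summing over the labels, we see that $\Lambda_n$ is tame. It lies between two positive constants, so $\Lambda_n^{-1}$ and $\log\Lambda_n$ are tame.

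For the powers we may assume $n$ large and $|k|=|k|_*$. Let $s$ be as in Proposition \ref{charfun}, and put $s'=s+1/n$. The function $p=p_n(k)$ is an observable, and $\|1-p\|_0\leq Cn^\eps s'$. As $s'\geq1/n$, inequality \eqref{interp} with $j'$ large gives
$$\|1-p\|_j\leq Cs'n^{(\kappa+3\eps)j},\qquad j\geq1.$$
We also have $|p|\leq\exp(-cn^{-\eps}s)$ on all of $\Theta$. By the chain rule, a derivative of $p^l$ of order $j\geq1$ is bounded by
$$Cn^{(\kappa+3\eps)j}\sum_{i=1}^{\min\{j,l\}}(ls')^i\exp\big(-c(l-i)n^{-\eps}s\big).$$
Since $ls'\leq ls+1$, this is at most $Cn^{(\kappa+4\eps)j}$.
\end{proof}

\subsection{Passing to a smaller scale}

Fix $\eta=1/300$. Let $Z$ be an observable of order $q$ at a large scale $N$, and put $n=\lceil N^{1-\eta}\rceil$. Cut each of the $q$ walks into blocks as in \eqref{blocks}. The total number $m$ of blocks satisfies $m\leq2qN^\eta\leq n^{1/240}$.

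We let $\E$ denote the expectation for independent blocks, and $\mathbf t$ the product of the factors $t$ over consecutive blocks of the same walk. Any other pair of distinct blocks is called \emph{distant}. A distant pair has a relative position, determined by the displacements of the blocks and, if the two blocks belong to different walks, by the shift $x_{aa'}$. Its contact type refers to this position. Let $I$ be the set of distant pairs that intersect.

The contact type of two long walks is determined by those of their blocks. For a set $S$ of distant pairs, let $\Phi_S$ be the value of
$$F\cdot\one\{\text{no distant pair within one walk intersects}\}$$
obtained when all distant pairs outside $S$ are declared disjoint. Then $|\Phi_S|\leq1$ and $\Phi_S=\Phi_{S\cap I}$. By \eqref{blocks},
\begin{equation}\label{Y}
Y:=Z\,Y_{L_1}\cdots Y_{L_q}=\E[\Phi_I\,\mathbf t].
\end{equation}
We first show that configurations with many intersections are negligible.

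\begin{lemma}\label{few}
For every integer $w\geq1$,
$$\E\bigg[\binom{|I|}{w}\mathbf t\bigg]\leq C_{w,q}\,N^{(d+1)q}\,n^{-\sqrt w/24}.$$
\end{lemma}

\begin{proof}
Let $S$ be a set of $w$ distant pairs involving $v$ blocks, so that $\sqrt w\leq v\leq2w$. For given $v$ there are at most $C_wm^v$ such sets. We estimate $\E[\one_{\{S\subset I\}}\mathbf t]$.

Number the blocks from $1$ to $m$, one walk after another. Split the expectation according to the total displacements of the $q$ walks, which take at most $CN^{dq}$ values. For fixed values, the position of block $j$ relative to block $i<j$ is a deterministic vector plus $\Delta\omega_i+\cdots+\Delta\omega_{j-1}$. We express the intersection events in this way and then drop the constraint on the total displacements.

The event for the pair $(i,j)$ now depends only on the blocks $i,\ldots,j$. If $j\geq i+2$ and all blocks except $\omega_{j-1}$ are given, it restricts $\Delta\omega_{j-1}$ to a set of at most $4n^2$ points. By Theorem \ref{power}, its conditional probability is at most $Cn^{-1/3}$. The same is true with $\omega_{i+1}$ in place of $\omega_{j-1}$.

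Discard from $S$ the pairs with $j=i+1$, of which there are fewer than $q$. The remaining pairs involve at least $v-2q$ blocks. Suppose that at least half of these occur as the larger index of a pair; the other case is symmetric. Select a set $\mathcal J$ of at least $(v-2q)/4$ such indices, no two of them consecutive, and keep one pair for each $j\in\mathcal J$.

Bound by a constant each factor $t$ that involves a block $\omega_{j-1}$ with $j\in\mathcal J$. Then integrate over these blocks in decreasing order of $j$. Each integration removes one event and gives a factor $Cn^{-1/3}$. What is left of $\mathbf t$ is a product of at most $v+q$ independent chains, each with bounded expectation by Proposition \ref{expansion}. Therefore
$$\E[\one_{\{S\subset I\}}\mathbf t]\leq C_{w,q}N^{dq}n^{-(v-2q)/12}.$$
Since $m\leq n^{1/24}$, summing over $S$ proves the lemma.
\end{proof}

We can now improve the exponent.

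\begin{proposition}\label{improve}
If $0<\kappa\leq1$, then $\mathrm S(\kappa)$ implies $\mathrm S((1-\eta)\kappa)$.
\end{proposition}

\begin{proof}
It suffices to show that the functions $Y$ in \eqref{Y} are $(1-\eta)\kappa$-tame at scale $N$. Indeed, $Y_L$ is the case $q=1$, $F=1$, and it lies in $[\frac12,2]$ by \eqref{YL}. Formulas \eqref{trivial} and \eqref{YL}, together with the bounds $\|\log c_L\|_j\leq C_jL^j$ for $j\geq1$, give
\begin{equation}\label{trivialY}
\|Y\|_j\leq C_{j,q}N^j,\qquad j\geq0.
\end{equation}
Fix $j\geq1$. We construct functions $\tilde Y$, forming a $\kappa$-tame family at scale $n$, such that
\begin{equation}\label{approx}
\|Y-\tilde Y\|_0\leq CN^{-2j}.
\end{equation}

\emph{Step 1: truncation.} Let $\hat\Phi_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\Phi_{S'}$. By Lemmas \ref{mobius} and \ref{few}, we can choose $w=w(j,q)$ so that
$$Y=\sum_{|S|<w}\E[\hat\Phi_S\,\mathbf t]+O(N^{-2j}).$$
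The sum has polynomially many terms.

\emph{Step 2: removal of long chains.} Fix $S$. Mark the blocks occurring in $S$, and the first and last block of each walk. There are at most $2w+2q$ marked blocks, and all unmarked blocks have length $n$. Split the expectation according to the labels of the marked blocks and their starting points within their own walks. Again there are polynomially many choices. For each choice, $\hat\Phi_S$ is a bounded function of the contact types of the pairs in $S$, at deterministic shifts.

Let $\alpha,\beta$ be successive marked blocks of one walk, with $i$ unmarked blocks between them. Our choices prescribe the total displacement $y$ of these $i$ blocks. If $i=0$, the corresponding factor is $t(\alpha,\beta)\one_{\{y=0\}}$. If $i\geq1$, integration over the unmarked blocks gives the factor
$$\int e^{-\ii k\cdot y}\,\E_n\Big[t(\alpha,\cdot)\,e^{\ii k\cdot\Delta}\ \bT(k)^{i-1}\big(t(\cdot,\beta)\big)\Big]dk.$$
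In it we replace $\bT(k)^{i-1}$ by the sum from Proposition \ref{expansion}. The factor is bounded, and it changes by $O(n^{-D/240})$, uniformly in $\alpha,\beta,y$. The number of terms so far is at most $N^{C(w,q)}$. So we can choose $D=D(j,q)$ such that the resulting function $\tilde Y$ satisfies \eqref{approx}.

\emph{Step 3: tameness of $\tilde Y$.} Write each remaining power $\bT(k)^l$, $l\leq3D$, as an expectation. In each nonempty gap this leaves between $1$ and $3D+1$ auxiliary blocks, and we fix their labels as well. Every phase $e^{\ii k\cdot\Delta}$ is now a constant. Every factor $t$ is $\Lambda_n^{-1}$, times a function of $\theta$ bounded in all $C^{j'}$ norms, times a function of one contact type at a deterministic shift. No pair of blocks occurs with two shifts, because the pairs in $S$ are distant and each nonempty gap retains an auxiliary block.

The remaining expectation is therefore a bounded multiple of an observable at scale $n$, of order bounded in terms of $w,q,D$. Hence $\tilde Y$ is a sum of polynomially many averages of products. Each product has boundedly many factors, which are such an observable, functions $p_n(k)^l$ with $l\leq m$, the function $\Lambda_n^{-1}$, and functions bounded in all $C^{j'}$ norms. By $\mathrm S(\kappa)$ and Lemma \ref{tamepowers}, the family of all $\tilde Y$ is $\kappa$-tame at scale $n$.

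\emph{Step 4: interpolation.} The functions $\tilde Y$ are bounded, by \eqref{trivialY} and \eqref{approx}. We may thus take $C_0=0$, and obtain
$$\|\tilde Y\|_{j'}\leq C_{j',\eps}N^{((1-\eta)\kappa+\eps)j'}\qquad\text{for all }j'\geq0,\ \eps>0.$$
In particular $\|Y-\tilde Y\|_{2j}\leq CN^{2j}$. By \eqref{interp} and \eqref{approx},
$$\|Y-\tilde Y\|_j\leq C\|Y-\tilde Y\|_0^{1/2}\|Y-\tilde Y\|_{2j}^{1/2}\leq C.$$
So $\|Y\|_j\leq CN^{((1-\eta)\kappa+\eps)j}$. Since $j$ was arbitrary, the proof is complete.
\end{proof}

\section{Smoothness of the connective constant}

It remains to combine the derivative bounds with \eqref{telescope}.

\begin{proof}[Proof of Theorem \ref{general}]
The set $\mathcal R$ is open by Proposition \ref{open}. By compactness, it is enough to prove the other claims on a cube $\Theta$ as in Section 6.

Starting from $\mathrm S(1)$ and iterating Proposition \ref{improve}, we obtain $\mathrm S(\kappa)$ for every $\kappa>0$. The functions $\log\Lambda_n$ are uniformly bounded, so Lemma \ref{tamepowers} gives
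$$\|\log\Lambda_n\|_j\leq C_{j,\eps}n^\eps\qquad\text{for all }j\geq0,\ \eps>0.$$
The series \eqref{telescope} therefore converges in every $C^j(\Theta)$. Thus $f$ is $C^\infty$, and $b_n=\log c_n-nf$ satisfies $\|b_n\|_j\leq C_{j,\eps}n^\eps$.

By Proposition \ref{amplitude}, $\|b_{2n}-b_n\|_0\leq Cn^{-1/60}$. Inequality \eqref{interp} with $j'$ large then gives $\|b_{2n}-b_n\|_j\leq C_jn^{-1/100}$. Summing over the lengths $2^in$, we find that $b$ is $C^\infty$ and that $\|b_n-b\|_j\leq C_jn^{-1/100}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cumulants}]
The $j$-th cumulant of $H_\phi$ is $\partial_\phi^j\log c_n(\theta)$, so the first claim follows from Theorem \ref{general}. For even $\theta$, a pattern $\zeta\in\cU^r$ and its reflection $-\zeta$ have the same expected number of occurrences. This number is $\E_nH_\phi$ for the even potential $\phi=\frac12(\one_{\{\zeta\}}+\one_{\{-\zeta\}})$. The limiting frequency is therefore $\partial_\phi f(\theta)$.
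\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{HS}, Theorem \ref{general} applies in a neighbourhood of $\theta=0$.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{contraction}
Let $C_1\geq1$ and $0<s<1$. Let $P\geq0$ be a kernel on a finite measure space of mass at most $C_1$, such that the kernels of $P,P^2,\ldots,P^m$ are bounded by $C_1$. Suppose that $|P'|\leq P$ everywhere, and that $|P'|\leq(1-s)P$ outside a set $\mathcal B$ of pairs with $\iint_{\mathcal B}P\leq\delta$. Then the Hilbert--Schmidt norm of $(P')^m$ satisfies
$$\|(P')^m\|^2\leq2C_1^5\big(e^{-sm/2}+\delta\big).$$
\end{lemma}

\begin{proof}
The $L^1$ norm of $(P')^m$ is at most the integral of $\prod_i|P'(x_{i-1},x_i)|$ over all $x_0,\ldots,x_m$. Sequences with at least $m/2$ steps outside $\mathcal B$ contribute at most $C_1^3e^{-sm/2}$. The others contribute at most
$$\frac2m\sum_{j=1}^m\int\one_{\mathcal B}(x_{j-1},x_j)\prod_iP(x_{i-1},x_i)\leq2C_1^4\delta.$$
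Finally, $|(P')^m|\leq C_1$ pointwise.
\end{proof}

The last lemma is a form of the Bonferroni inequalities.

\begin{lemma}\label{mobius}
Let $\Phi_S$ be numbers indexed by the subsets of a finite set. Suppose that $|\Phi_S|\leq1$ and $\Phi_S=\Phi_{S\cap I}$ for some subset $I$. Put $\hat\Phi_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\Phi_{S'}$. Then, for $w\geq1$,
$$\Big|\Phi_I-\sum_{|S|<w}\hat\Phi_S\Big|\leq(1+4^w)\binom{|I|}{w}.$$
\end{lemma}

\begin{proof}
We have $|\hat\Phi_S|\leq2^{|S|}$, and $\hat\Phi_S=0$ unless $S\subset I$. By M\"obius inversion, $\Phi_I=\sum_S\hat\Phi_S$. So the left side vanishes if $|I|<w$. If $|I|\geq w$, every subset of $I$ with fewer than $w$ elements lies in one with exactly $w$ elements. There are thus at most $2^w\binom{|I|}{w}$ such subsets, and the bound follows.
\end{proof}

\begin{thebibliography}{DMPS26}

\bibitem[BCKM00]{BCKM00} C. Borgs, J. T. Chayes, C. King, N. Madras, \emph{Anisotropic self-avoiding walks}, J. Math. Phys. 41 (2000).

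\bibitem[BFF84]{BFF84} A. Bovier, G. Felder, J. Fr\"ohlich, \emph{On the critical properties of the Edwards and the self-avoiding walk model of polymer chains}, Nuclear Phys. B 230 (1984).

\bibitem[BS85]{BS85} D. Brydges, T. Spencer, \emph{Self-avoiding walk in 5 or more dimensions}, Comm. Math. Phys. 97 (1985).

\bibitem[CO81]{CO81} M. Cassandro, E. Olivieri, \emph{Renormalization group and analyticity in one dimension: a proof of Dobrushin's theorem}, Comm. Math. Phys. 80 (1981).

\bibitem[CD83]{CD83} J. T. Cox, R. Durrett, \emph{Oriented percolation in dimensions $d\geq4$: bounds and asymptotic formulas}, Math. Proc. Cambridge Philos. Soc. 93 (1983).

\bibitem[DMPS26]{DMPS26} H. Duminil-Copin, A. Markar, R. Panis, G. Slade, \emph{A random walk approach to high-dimensional critical phenomena}, arXiv:2605.21438.

\bibitem[DP25]{DP25} H. Duminil-Copin, R. Panis, \emph{An alternative approach for the mean-field behaviour of weakly self-avoiding walks in dimensions $d>4$}, Probab. Theory Related Fields (2025).

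\bibitem[Gl15]{Gl15} A. Glazman, \emph{Connective constant for a weighted self-avoiding walk on $\Z^2$}, Electron. Commun. Probab. 20 (2015).

\bibitem[GL20]{GL20} G. R. Grimmett, Z. Li, \emph{Weighted self-avoiding walks}, J. Algebraic Combin. 52 (2020).

\bibitem[Ha08]{Ha08} T. Hara, \emph{Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals}, Ann. Probab. 36 (2008).

\bibitem[HS92]{HS92} T. Hara, G. Slade, \emph{Self-avoiding walk in five or more dimensions. I. The critical behaviour}, Comm. Math. Phys. 147 (1992), 101--136.

\bibitem[He25]{He25} Q. He, \emph{Upper bounds for the connective constant of weighted self-avoiding walks}, arXiv:2508.01993.

\bibitem[Hu19]{Hu19} T. Hutchcroft, \emph{Self-avoiding walk on nonunimodular transitive graphs}, Ann. Probab. 47 (2019).

\bibitem[IV08]{IV08} D. Ioffe, Y. Velenik, \emph{Ballistic phase of self-interacting random walks}, arXiv:0710.3095.

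\bibitem[Ke63]{Ke63} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963).

\bibitem[MS93]{MS93} N. Madras, G. Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, Boston, 1993.

\bibitem[Ma24]{Ma24} M. Markering, \emph{Two-sided infinite self-avoiding walk in high dimensions}, arXiv:2410.01507.

\bibitem[Sl06]{Sl06} G. Slade, \emph{The Lace Expansion and its Applications}, Lecture Notes in Math. 1879, Springer, 2006.

\end{thebibliography}

\end{document}
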